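\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Non-existence of $(76,30,8,14)$ strongly regular graph]{A short proof of non-existence of $(76,30,8,14)$ strongly regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondarenko, Prymak and Radchenko showed, with the help of a computer, that no strongly regular graph has parameters $(76,30,8,14)$. We give a short proof which can be checked by hand. A Euclidean representation of the graph is placed in an even unimodular lattice of rank $24$. Venkov's identity for the roots of this lattice leaves two cases, one excluded by a determinant and the other by counting.
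\end{abstract}

\maketitle

\section{Introduction}

A finite simple graph on $v$ vertices is called \emph{strongly regular} with parameters $(v,k,\lambda,\mu)$ if all its degrees equal $k$, and the number of common neighbors of two distinct vertices is $\lambda$ when they are joined by an edge and $\mu$ when they are not. Many parameter sets pass the classical feasibility tests and have to be settled individually; the tables~\cite{Br} record what is known. We give a new proof of the following result of Bondarenko, Prymak and Radchenko~\cite{BPR}.

\begin{theorem}\label{main}
A strongly regular graph with parameters $(76,30,8,14)$ does not exist.
\end{theorem}

The original proof finds a $4$-clique by means of spherical harmonics, enlarges it through a case analysis to one of three subgraphs, and excludes two of these by computer search. The graph would give $76$ equiangular lines in $\R^{19}$, so the theorem also follows from the computer-assisted work of Azarija and Marc~\cite{AM}, see~\cite{Yu}. Recently Djaljapayan, Liao and Yu~\cite{DLY} proved the much stronger result that $\R^{19}$ contains at most $72$ equiangular lines, using root systems, Golay codes and exact finite calculations. Greaves, Phan and Zhu~\cite{GPZ} obtained the same bound by a computer enumeration, taking the non-existence of $76$ lines as an input.

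Our argument runs as follows. The vertices are represented by vectors $x_1,\dots,x_{76}$ forming a tight frame in $\R^{19}$. After translation by $w/2$, where $w$ is a new vector with $w\cdot w=6$, they lie in an even unimodular lattice of rank $24$ which has a root. The frame identity forces every root to have even dot product with $w$, and Venkov's identity then leaves two cases. In the first, a determinant is both divisible and not divisible by~$3$. In the second, the $x_i$ are supported on $5$-subsets of a $20$-element set, and there is room for at most $73$ of them.

The lattice construction, including the extra root and Lemma~\ref{embedding} with its proof, is that of~\cite[Section~1]{DLY}. Counterparts of Lemma~\ref{roots} and of Steps~1 and~2 in Section~\ref{case-48} occur in the treatment of dimension $18$ in the same paper. Akiyama~\cite{Ak} combined a tight frame with Venkov's identity to restrict the roots of a lattice of rank $24$, and so excluded the parameters $(266,45,0,9)$. Our contribution is to show that for $76$ vectors these ideas give a contradiction directly. We need no computer, no Golay code, and no classification of root systems or of Niemeier lattices. Beyond elementary facts, only two classical theorems are quoted.

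These two theorems and the Euclidean representation are given in Section~\ref{prel}. The lattice is built in Section~\ref{sect-lattice}. Section~\ref{sect-reduction} contains the reduction to the two cases, and Sections~\ref{case-det} and~\ref{case-48} rule them out.

\section{Preliminaries}\label{prel}

From now on we suppose that $G$ is a strongly regular graph with parameters $(76,30,8,14)$ on the vertices $1,\dots,76$. By the \emph{norm} of a vector $y$ we mean $y\cdot y$.

\subsection{Euclidean representation}
Let $A$ be the adjacency matrix of $G$, and let $I$ and $J$ be the identity and the all-ones matrices. Strong regularity gives $AJ=JA=30J$ and $A^2=16I-6A+14J$. It follows that
\[
\Gamma:=2I-A+\tfrac12J \quad\text{satisfies}\quad \Gamma^2=10\Gamma .
\]
Thus $\Gamma/10$ is an orthogonal projection, and its rank is its trace, $19$. So $\Gamma$ is the Gram matrix of vectors $x_1,\dots,x_{76}$ spanning a Euclidean space $U$ of dimension $19$, with
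\begin{equation}\label{products}
x_i\cdot x_i=\tfrac52,\qquad x_i\cdot x_j=\pm\tfrac12\quad(i\ne j).
\end{equation}
These vectors form a tight frame:
\begin{equation}\label{frame}
\sum_{i=1}^{76}(x_i\cdot y)\,x_i=10y\qquad\text{for all }y\in U.
\end{equation}
Indeed, for $y=x_j$ this is a restatement of $\Gamma^2=10\Gamma$, and both sides are linear in $y$.

\subsection{Lattices}
A lattice is a discrete subgroup $L$ of a Euclidean space. Its dual $L^*$ consists of the vectors in the real span of $L$ whose dot products with all vectors of $L$ are integers. The lattice is \emph{integral} if $L\subset L^*$, \emph{unimodular} if $L=L^*$, and \emph{even} if all its norms are even integers. Finitely many vectors with integer dot products generate an integral lattice, which is even if these vectors have even norms. The Gram determinant of a basis is denoted by $\det L$. It equals $|L^*/L|$ when $L$ is integral, and it is multiplied by $m^2$ on passing to a sublattice of index $m$. A \emph{root} of an even lattice is a vector of norm $2$ in it.

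The first theorem we quote is the standard consequence of Meyer's theorem on indefinite forms, see~\cite[Chapter~IV, \S3.2]{Se}.

\begin{theorem}[Meyer]\label{meyer}
A positive definite quadratic form over $\Q$ in at least four variables represents every positive rational number.
\end{theorem}

The second comes from the absence of non-zero cusp forms of weight $14$ for $\mathrm{SL}_2(\Z)$, see~\cite{Ve} or~\cite[Chapter~3]{Eb}.

\begin{theorem}[Venkov]\label{venkov}
Let $R$ be the set of roots of an even unimodular lattice of rank $24$ in $\R^{24}$, and let $h:=|R|/24$. Then
\begin{equation}\label{venkov-id}
\sum_{s\in R}(s\cdot y)\,s=2hy\qquad\text{for all }y\in\R^{24}.
\end{equation}
\end{theorem}

\section{Embedding into an even unimodular lattice}\label{sect-lattice}

\begin{lemma}[\cite{DLY}]\label{embedding}
Every even lattice $L$ of rank at most $21$ is isometric to a sublattice of an even unimodular lattice of rank $24$.
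\end{lemma}

\begin{proof}
Take any even unimodular lattice $E$ of rank $24$, for example $E_8\oplus E_8\oplus E_8$, and an orthogonal basis of the rational span $\Q L$. By Theorem~\ref{meyer} we can choose, one after another, pairwise orthogonal vectors of $\Q E$ with the same norms as the vectors of this basis, because the orthogonal complement of at most $20$ vectors has dimension at least $4$. So we may assume that $L\subset\Q E$.

Then $D:=L+E$ is a lattice of rank $24$, and $D^*=\{e\in E: e\cdot L\subset\Z\}$. The lattices $L$ and $D^*$ are even and have integer dot products with each other, so $\Lambda:=L+D^*$ is an even lattice of rank $24$. Let $y\in\Lambda^*$. Since $\Lambda^*\subset D^{**}=D$, we can write $y=l+e$ with $l\in L$ and $e\in E$. The vector $e=y-l$ has integer dot products with $L$, so $e\in D^*$ and $y\in\Lambda$. Hence $\Lambda$ is unimodular.
\end{proof}

Adjoin to $U$ two vectors $w$ and $r_0$ of norms $6$ and $2$, orthogonal to $U$ and to each other. By~\eqref{products}, the vectors $\frac12w+x_i$ have norm $4$, have dot products $1$ or $2$ with one another, and have dot product $3$ with $w$. Together with $w$ and $r_0$ they generate an even lattice of rank $21$. By Lemma~\ref{embedding}, we may therefore fix an even unimodular lattice $\Lambda\subset\R^{24}$ of rank $24$ such that
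\[
w,\ r_0,\ \tfrac12w\pm x_i\in\Lambda\qquad(1\le i\le76).
\]
Let $R$ be its set of roots and $h:=|R|/24$. Since $r_0\in R$, we have $h>0$.

\begin{lemma}\label{roots}
For every $s\in R$ and every $i$, the numbers $\frac12w\cdot s$ and $x_i\cdot s$ are integers, and
\[
|\tfrac12w\cdot s|+|x_i\cdot s|\le1.
\]
In particular, $w\cdot s\in\{0,\pm2\}$, and $s$ is orthogonal to $U$ whenever $w\cdot s\ne0$.
\end{lemma}

\begin{proof}
Suppose that $w\cdot s$ is odd. Then $x_i\cdot s\in\frac12+\Z$ for all $i$. The orthogonal projection $s'$ of $s$ onto $U$ has norm at most $2-(w\cdot s)^2/6\le\frac{11}6$, and~\eqref{frame} gives
\[
19=\frac{76}4\le\sum_{i=1}^{76}(x_i\cdot s)^2=10\,s'\cdot s'\le\frac{55}3,
\]
which is false. So $w\cdot s$ is even for every root $s$, and then $x_i\cdot s\in\Z$.

Now let $y=\frac12w\pm x_i$. The vector $y-s\in\Lambda$ has odd dot product $3-w\cdot s$ with $w$, so it is neither zero nor a root. Its norm $6-2\,y\cdot s$ is thus at least $4$, that is, $y\cdot s\le1$. Applying this with both signs in $y$, to both $s$ and $-s$, we get the inequality.
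\end{proof}

\section{Reduction to determinant $6$ or $48$ roots}\label{sect-reduction}

The three lemmas below contradict one another, and so prove Theorem~\ref{main}.

\begin{lemma}\label{reduction}
At least one of the following holds:\\
(i) $\Lambda$ has a sublattice of rank $5$ and determinant $6$ which is orthogonal to $U$;\\
(ii) $R$ consists of $24$ mutually orthogonal pairs $\pm s$, at least four of which are orthogonal to $U$.
\end{lemma}

\begin{lemma}\label{no-det}
Statement~(i) of Lemma~\ref{reduction} is false.
\end{lemma}

\begin{lemma}\label{no-48}
Statement~(ii) of Lemma~\ref{reduction} is false.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{reduction}]
Let $S:=\{s\in R: w\cdot s=2\}$. By Lemma~\ref{roots}, $S$ is orthogonal to $U$, and~\eqref{venkov-id} with $y=w$ reads $\sum_{s\in S}s=\frac h2w$. Taking dot products with $w$ and with elements of $S$, we find
\begin{equation}\label{S-sums}
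|S|=\tfrac32h>0,\qquad \sum_{s\in S}s\cdot r=h\quad\text{for each }r\in S.
\end{equation}
Choose $r_1\in S$. Since $h<|S|$, there is $r_2\in S$ with $r_1\cdot r_2\le0$. The vector $r_3:=w-r_1-r_2\in\Lambda$ has norm $2+2\,r_1\cdot r_2\le2$, and it is non-zero because $w\cdot r_3=2$. Hence $r_3\in S$ and $r_1\cdot r_2=0$, which also gives $r_1\cdot r_3=r_2\cdot r_3=0$. Thus
\[
w=r_1+r_2+r_3
\]
is a sum of three mutually orthogonal roots from $S$. In particular $|S|\ge3$, so $h\ge2$.

{\bf Case 1. $h>2$.} If $s\in S\setminus\{r_1,r_2,r_3\}$, then the three integers $s\cdot r_j$ are at most $1$ and have sum $2$, so they are $1,1,0$ in some order. By~\eqref{S-sums}, each $r_j$ has dot product $1$ with at least one such $s$. After renumbering $r_1,r_2,r_3$, we therefore have $p,q\in S$ of the form
\[
p=\tfrac12(r_1+r_2)+e,\qquad q=\tfrac12(r_2+r_3)+f,
\]
where $e$ and $f$ are unit vectors orthogonal to $r_1,r_2,r_3$. Since $p\cdot q=\frac12+e\cdot f$ is an integer, $e\cdot f=\pm\frac12$. The Gram determinant of $r_1,r_2,r_3,p,q$ is then $2^3(1-\frac14)=6$, and~(i) holds.

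{\bf Case 2. $h=2$.} Here $|R|=48$. For any root $r$, the identity~\eqref{venkov-id} gives $\sum_{s\in R}(s\cdot r)^2=8$. The terms $s=\pm r$ already contribute $8$, so $r$ is orthogonal to all other roots. The mutually orthogonal roots $r_1,r_2,r_3$ are orthogonal to $U$. So is $r_0$, which differs from $\pm r_1,\pm r_2,\pm r_3$ because $w\cdot r_0=0$. Hence~(ii) holds.
\end{proof}

\section{The case of determinant $6$}\label{case-det}

\begin{proof}[Proof of Lemma~\ref{no-det}]
Let $K$ be a sublattice as in~(i), and let $M\subset\Lambda$ be the lattice of rank $19$ generated by the vectors $2x_i=(\frac12w+x_i)-(\frac12w-x_i)$. The orthogonal sum $K\oplus M$ has finite index $m$ in $\Lambda$, so $6\det M=m^2$. Hence $3$ divides $\det M$.

On the other hand, for $y\in M^*$ the identity~\eqref{frame} gives
\[
40y=\sum_{i=1}^{76}(2x_i\cdot y)\,2x_i\in M.
\]
So the group $M^*/M$ is annihilated by $40$, and its order $\det M$ is not divisible by~$3$.
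\end{proof}

\section{The case of $48$ roots}\label{case-48}

\begin{proof}[Proof of Lemma~\ref{no-48}]
Assume~(ii). Discard four pairs of roots orthogonal to $U$, and call the remaining pairs $\pm s_1,\dots,\pm s_{20}$. Their span $W$ contains $U$. By Lemma~\ref{roots},
\[
x_i=\tfrac12\sum_{t=1}^{20}c_{it}s_t,\qquad\text{where }c_{it}=x_i\cdot s_t\in\{0,\pm1\}.
\]
Since $x_i$ has norm $\frac52$, the set $B_i:=\{t:c_{it}\ne0\}$ has five elements. We refer to $1,\dots,20$ as \emph{points} and to the distinct sets among the $B_i$ as \emph{blocks}, and we say that the block $B_i$ \emph{carries} $x_i$.

{\bf Step 1. Two distinct blocks have exactly one common point.} Let $B_i\ne B_j$. As $\sum_tc_{it}c_{jt}=2\,x_i\cdot x_j=\pm1$, the number $|B_i\cap B_j|$ is odd. Suppose it is $3$. In the expansion of $x_i-x_j\in\Lambda$, the coefficients of $s_t$ with $t\in B_i\cap B_j$ are integers. Removing these terms leaves a vector of $\Lambda$ which is a sum of four terms $\pm\frac12s_t$ with distinct $t$. This is a root not listed in~(ii), which is impossible.

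{\bf Step 2. The vectors carried by one block are linearly independent.} Replace each of them by its negative, if necessary, so that an even number of its five non-zero coefficients $c_{it}$ equal $-1$. Any two of them now differ in an even number of signs, so their dot product is $\frac52$, $\frac12$ or $-\frac32$. By~\eqref{products} it is $\frac12$. Their Gram matrix is thus $2I+\frac12J$, which is non-singular.

{\bf Step 3. Counting.} By Step~2, a block carries at most five of the $76$ vectors, so there are at least $16$ blocks. By Step~1, a point lies in at most four blocks, since five blocks through one point would cover $21$ points. As $16\cdot5=20\cdot4$, there are exactly $16$ blocks, and every point lies in exactly four of them.

Since $\dim U=19<\dim W$, some non-zero $u\in W$ is orthogonal to $U$. Choose a point $a$ with $u\cdot s_a\ne0$, and a block $B_i$ containing $a$. The equality $u\cdot x_i=0$ shows that $u\cdot s_b\ne0$ for some other point $b$. By Step~1, at least $4+4-1=7$ blocks contain $a$ or $b$. If $B$ is one of them, then the vectors carried by $B$ lie in the intersection of $u^\perp$ with the span of $\{s_t:t\in B\}$. This intersection has dimension $4$, so $B$ carries at most four vectors by Step~2. Therefore
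\[
76\le7\cdot4+9\cdot5=73,
\]
a contradiction.
\end{proof}

\begin{remark}
The graph entered the proof only through~\eqref{products} and~\eqref{frame}. If $A$ is the adjacency matrix of a strongly regular graph with parameters $(75,32,10,16)$, border $2I-A+\frac12J$ by a row and a column of entries $\frac12$, with $\frac52$ on the diagonal. The resulting matrix $\Gamma$ of order $76$ again satisfies $\Gamma^2=10\Gamma$. So the same argument proves the theorem of Azarija and Marc~\cite{AM} that no such graph exists.
\end{remark}

\end{document}
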